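\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}

\title{\Large\bf A short proof of the Liu--Zhou uniform asymptotic expansion\\
for the Fourier coefficients of inverse theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Liu and Zhou, a complete uniform
asymptotic expansion for the alternating sum of $f(X-an^2-bn)$ when $f$ grows like
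a partition function. One application of Euler's transformation reduces the sum to
a bounded number of terms, and Taylor's formula for these terms is the expansion.
The hypotheses on $f$, the coefficients and the error term are the original ones.
We also recover the resulting formulas for inverse theta functions and for the rank
and crank of partitions.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Background}

Let $k\in\N$, let $|q|<|\zeta|<1$, and write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$.
By the triple product identity, the function
\[
\mathcal J_k(\zeta,q)=\frac{(q;q)_\infty^{2-k}}{(\zeta;q)_\infty(\zeta^{-1}q;q)_\infty}
\]
is, up to a monomial, a power of Dedekind's eta function divided by Jacobi's theta
function. Define the number $p_k(n)$ of $k$-colored partitions by
$\sum_{n\ge 0}p_k(n)q^n=(q;q)_\infty^{-k}$. For $a\in\frac12+\N_0$ and $m\in\N_0$, put
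\begin{equation}\label{eq:A}
\sum_{n\ge0}A(m,n)q^n=\frac1{(q;q)_\infty^k}\sum_{\ell\ge1}(-1)^{\ell-1}q^{a\ell^2+(m-1/2)\ell}.
\end{equation}
When $a=1/2$, the classical partial fraction expansion of $\mathcal J_k$ shows that
$A(m,n)$ is its coefficient of $\zeta^{-m}q^n$. When $k=1$, the difference
$A(m,n)-A(m+1,n)$ is the counting function of the crank \cite{AG} if $a=1/2$, of
Dyson's rank if $a=3/2$, and of Garvan's $(a+\frac12)$-rank \cite{G} in general.
These interpretations are collected in \cite[Section 1]{LZ}.

\medskip

Dyson \cite{D} predicted that the crank has a limiting $\sech^2$ profile. Bringmann
and Manschot \cite{BM} studied the coefficients of inverse theta functions for fixed
$m$. Bringmann and Dousse \cite{BD} proved Dyson's conjecture by the circle method,
Dousse and Mertens \cite{DM} treated the rank, and Zhou \cite{Z1} determined the
range of validity of Dyson's formula. Liu and Zhou \cite{LZ} then obtained sharper
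formulas from one general theorem, \cite[Theorem 1.7]{LZ}, which is our subject.

Two later approaches are closely related. Zhou \cite{Z2} found a more convenient
expansion for Garvan's ranks, by combining the circle method with the false theta
asymptotics of \cite{LZ}. In their work on log-concavity, Mao, Shi and Zhu \cite{MSZ}
replace $p_1(n)$ by an entire function and turn the alternating sums for the rank and
crank into integrals by the residue theorem. Both arguments use special properties of
the partition function. We know of no earlier proof of the general theorem other than
the original one.

\subsection{Main results}

We first state the application. It contains Theorems 1.1 and 1.3 of \cite{LZ}, where
negative $m$ reduces to $m\ge0$ by symmetry.

\begin{theorem}[Liu--Zhou]\label{thm:app}
Fix $k\in\N$ and $a\in\frac12+\N_0$. Put $\delta=\pi\sqrt{k/(6n)}$ and
$\mathcal E=(n+m^2)/n^{3/2}$. As $n\to\infty$, uniformly for integers
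$0\le m\le\frac12n^{3/4}$,
\begin{align*}
\frac{A(m,n)}{p_k(n)}&=\frac12\Bigl(1-\tanh\frac{(2m-1)\delta}4\Bigr)\bigl(1+O(\mathcal E)\bigr),\\
-\frac{\Delta A(m,n)}{p_k(n)}&=\frac\delta4\sech^2\frac{m\delta}2\,\bigl(1+O(\mathcal E)\bigr),\\
\frac{\Delta^2A(m,n)}{p_k(n)}&=\frac{\delta^2}4\sech^2\frac{(2m+1)\delta}4\,
\tanh\frac{(2m+1)\delta}4\,\bigl(1+O(\mathcal E)\bigr),
\end{align*}
where $\Delta$ is the forward difference in $m$.
\end{theorem}

For the general theorem, let $f:\R\to\R$ vanish on $(-\infty,0)$, be bounded on
bounded sets, and satisfy
\begin{equation}\label{eq:f}
f(X)\sim\frac{e^{\beta\sqrt X}}{X^\kappa}\sum_{n\ge0}\frac{\gamma_n}{X^{n/2}}
\qquad(X\to+\infty),
\end{equation}
where all constants are real and $\beta,\gamma_0>0$. No smoothness is assumed. Consider
the finite sum
\[
S_f(a,b;X)=\sum_{n\ge1}(-1)^{n-1}f(X-an^2-bn)\qquad(a>0,\ b\in\R).
\]
With the formal series $G(x)=\sum_{n\ge0}\gamma_nx^n$, define numbers $\lambda_{n,j}$ by
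\begin{equation}\label{eq:lambda}
\sum_{n,j\ge0}\lambda_{n,j}t^nw^j=
\exp\biggl(\frac{-\beta w^2}{2(1+\sqrt{1+tw}\,)^2}\biggr)\cdot
\frac{G\bigl(t^2/\sqrt{1+tw}\,\bigr)}{(1+tw)^{\kappa}\,G(t^2)},
\end{equation}
and set
\begin{equation}\label{eq:C}
C_{r,\ell,s}(d;f)=(-1)^s\binom{\ell+s}s
\sum_{\substack{n\ge0,\ 0\le j\le\ell+s\\ n+j+3r+2\ell+2s=2d}}
\frac{(\beta/2)^{\ell+s-j}}{(\ell+s-j)!}\binom{j+r}r\lambda_{n,j+r}.
\end{equation}
Finally, let $\sigma(\alpha)=1/(1+e^\alpha)$. The main theorem reads as follows.

\begin{theorem}[Liu--Zhou]\label{thm:main}
Fix $p\in\N$, $a>0$ and $\mu\in\R$, and put $\alpha=\beta b/(2\sqrt X)$. As
$X\to+\infty$, uniformly for $0\le b\le X^{3/4}$,
\begin{multline*}
\frac{S_f(a,b+\mu;X)}{f(X)}=\sum_{0\le d<3p}\frac1{X^{d/2}}
\sum_{\substack{r,\ell,s\ge0\\ 3r+2\ell+2s\le2d}}
C_{r,\ell,s}(d;f)\,a^sb^r\mu^\ell\,\sigma^{(r+\ell+2s)}(\alpha)\\
+O\biggl(\frac{X^{-p}+\alpha^{2p}}{X^{p/2}}\,\sigma(\alpha)\biggr).
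\end{multline*}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.7]{LZ}, which is stated there for $b=o(X^{3/4})$, with
$\beta_f=\beta$ and $\alpha_f=\kappa$. The constants are the same. Indeed, in the
notation of the proof of \cite[Proposition 2.1]{LZ}, the two factors in
\eqref{eq:lambda} are $\sum d_{k,\ell}(f)w^{2\ell}(tw)^k$ and
$\sum c_{d,i}(f)(tw)^dt^{2i}$. Hence $\lambda_{n,j}$ is their $\lambda_{n,j}(f)$, and
\eqref{eq:C} is their formula.
\end{remark}

Liu and Zhou expand each term of $S_f$ and then sum over $n$. This requires a uniform
expansion of a false theta function, a further expansion of all its derivatives,
moment bounds for the accumulated errors, and a rearrangement of the resulting series
\cite[Subsections 2.2 and 3.1]{LZ}. We reverse the order, and none of these steps is
then needed. One estimate shows that, up to any prescribed power of $X$, the sum
is a linear combination of its first $K$ terms, with $K$ fixed. Only these terms have
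to be expanded.

The two ingredients have antecedents in \cite{LZ}. Lemma \ref{lem:shift} is a closed
form of their Proposition 2.1. Euler's transformation is classical
\cite[\S3.9(ii)]{DLMF}, and they apply it to a Gaussian to bound a Taylor remainder of
the false theta function \cite[Lemma 2.4 and Proposition 2.6]{LZ}. What we add is its
direct application to $S_f$, where it supplies the main terms as well as the error.
Both ingredients are proved below.

\subsection{Organization of the paper}

Section \ref{sec:pre} contains the two elementary lemmas. The proof of Theorem
\ref{thm:main} is completed in Section \ref{sec:main}. Section \ref{sec:app} treats the
application, Theorem \ref{thm:app}.

\paragraph{Notations.}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\Delta h(n)=h(n+1)-h(n)$. From now
on $K\in\N$ is fixed, $X$ is large, $0\le b\le X^{3/4}$, and
\[
\eps=X^{-1/4},\qquad \alpha=\tfrac12\beta\eps^2b,\qquad \sigma=\sigma(\alpha).
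\]
Thus $0\le\alpha\le\beta/(2\eps)$ and $\frac12e^{-\alpha}\le\sigma\le e^{-\alpha}$.
The symbols $O$ and $\ll$ bound absolute values. Their constants may depend on
$f,a,\mu,p,K$, but not on $X$, $b$ or the summation index.

\section{Preliminaries}\label{sec:pre}

\subsection{A closed form for the shift of \texorpdfstring{$f(X)$}{f(X)}}

Let $\Psi(t,w)$ be the right side of \eqref{eq:lambda} with $G$ replaced by the
polynomial $G_K(x)=\sum_{n<K}\gamma_nx^n$. Its coefficient of $t^nw^j$ is still
$\lambda_{n,j}$ for $n<2K$, and $\Psi(-t,-w)=\Psi(t,w)$.

\begin{lemma}\label{lem:shift}
For each $R>0$ there is $t_0>0$ such that $\Psi$ is holomorphic and bounded for
$|t|<t_0$, $|w|<R$. Uniformly for real $w$ with $|w|<R$,
\[
\frac{f(X+\eps^{-3}w)}{f(X)}=e^{\beta w/(2\eps)}\bigl(\Psi(\eps,w)+O_R(\eps^{2K})\bigr).
\]
\end{lemma}

\begin{proof}
For the first assertion, take $t_0$ so small that $|tw|\le1/2$ and
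$|G_K(t^2)|\ge\gamma_0/2$. For the second, use
$f(x)=e^{\beta\sqrt x}x^{-\kappa}G_K(x^{-1/2})(1+O(x^{-K/2}))$ at $x=X(1+\eps w)$ and at
$x=X$, together with the identity
\[
\sqrt{X(1+\eps w)}-\sqrt X=\frac w{2\eps}-\frac{w^2}{2(1+\sqrt{1+\eps w}\,)^2}.\qedhere
\]
\end{proof}

\subsection{Euler's transformation}

For a sequence $h$, put
\[
T(h)=\sum_{n\ge1}(-1)^{n-1}e^{-\alpha n}h(n),\qquad
E(h)=\sum_{0\le j<K}(-1)^j\sigma^{j+1}\Delta^jh(1).
\]
The linear functional $E$ involves only $h(1),\dots,h(K)$, and
\begin{equation}\label{eq:Ebound}
|E(h)|\le2^K\sigma\max_{1\le n\le K}|h(n)|.
\end{equation}

\begin{lemma}\label{lem:euler}
If $h$ has finite support, then
\begin{equation}\label{eq:euler}
T(h)=E(h)+(-\sigma)^K\,T(\Delta^Kh).
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
E\bigl(n\mapsto(-n)^j\bigr)=\sigma^{(j)}(\alpha)\qquad(0\le j<K).
\end{equation}
\end{lemma}

\begin{proof}
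A shift of the index gives $T(\Delta h)=h(1)-(1+e^\alpha)T(h)$, that is,
$T(h)=\sigma h(1)-\sigma T(\Delta h)$. Iterating $K$ times proves \eqref{eq:euler}. If
$\alpha>0$, the same computation applies to $h(n)=(-n)^j$. Here $\Delta^Kh=0$, and
$T(h)=\sigma^{(j)}(\alpha)$ by differentiating the geometric series for $\sigma$. This
proves \eqref{eq:moments} for $\alpha>0$, and continuity gives it for $\alpha=0$.
\end{proof}

\section{Asymptotic expansion of the alternating sum}\label{sec:main}

\subsection{Reduction to the first \texorpdfstring{$K$}{K} terms}

Put $Q(z)=az^2+(b+\mu)z$ and
\[
H(z)=e^{-\beta\eps^2(az^2+\mu z)/2}\,\Psi\bigl(\eps,-\eps^3Q(z)\bigr).
\]

\begin{proposition}\label{prop:key}
Uniformly for $0\le b\le X^{3/4}$,
\[
\frac{S_f(a,b+\mu;X)}{f(X)}=E(H)+O(\eps^{K-2}\sigma).
\]
\end{proposition}

\begin{proof}
The left side is $T(h)$, where $h(n)=e^{\alpha n}f(X-Q(n))/f(X)$. Since $ax^2+\mu x$ is
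bounded below on $\R$, Lemma \ref{lem:shift} gives
\begin{equation}\label{eq:hH}
h(n)=H(n)+O(\eps^{2K})\qquad\text{whenever } Q(n)\ll\eps^{-3}.
\end{equation}
This applies to $n\le K$, so $E(h)=E(H)+O(\eps^{2K}\sigma)$ by \eqref{eq:Ebound}. Also
$h$, and hence $\Delta^Kh$, is supported on $n\ll\sqrt X=\eps^{-2}$. By
\eqref{eq:euler} it therefore suffices to prove that
\begin{equation}\label{eq:claim}
\sigma^Ke^{-\alpha n}\Delta^Kh(n)\ll\eps^K\sigma\qquad(n\ge1).
\end{equation}

Suppose first that $Q(n)\le2\eps^{-3}$, so that $n^2+bn\ll\eps^{-3}$. Put
$\rho=\eps^{-1}/(1+\alpha)$, and note that $\rho\le\eps^{-1}$ and $b\rho\ll\eps^{-3}$.
If $z=x+iy$ is within distance $\rho$ of the interval $[n,n+K]$, then
$|z|\le n+K+\rho$ and $|y|\le\eps^{-1}$. Consequently
\[
Q(z)\ll\eps^{-3},\qquad
\operatorname{Re}(az^2+\mu z)=ax^2+\mu x-ay^2\ge-\frac{\mu^2}{4a}-a\eps^{-2}.
\]
Thus $H$ is holomorphic and $O(1)$ at all such $z$, and Cauchy's inequality gives
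$H^{(K)}\ll\rho^{-K}$ on $[n,n+K]$. Since $\Delta^KH(n)$ is an average of $H^{(K)}$
over that interval, \eqref{eq:hH} yields
\[
\Delta^Kh(n)\ll\rho^{-K}+\eps^{2K}\ll\eps^K(1+\alpha)^K\ll\eps^Ke^{\alpha}.
\]
This implies \eqref{eq:claim}.

Suppose next that $Q(n)>2\eps^{-3}$. Then $Q(m)>2\eps^{-3}$ for all $m\ge n$, because
$Q(m)/m$ is increasing. For $0\le y\le X$ we have $\sqrt{X-y}\le\sqrt X-\eps^2y/2$, so
the assumptions on $f$ give
\[
f(X-y)/f(X)\ll X^{2|\kappa|}e^{-\beta\eps^2y/2}.
\]
For $y>X$ the left side is zero. Hence $h(m)\ll X^{2|\kappa|}e^{\alpha m-\beta/\eps}$
for $m\ge n$. Using $\sigma\le e^{-\alpha}$ and then $\alpha\le\beta/(2\eps)$, we get
\[
\sigma^Ke^{-\alpha n}\Delta^Kh(n)\ll X^{2|\kappa|}e^{-\beta/\eps}
\ll\eps^Ke^{-\beta/(2\eps)}\ll\eps^K\sigma.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Put $\Phi(t,u,v)=e^{\beta v/2}\,\Psi(t,u+tv)$. Then $H(n)=\Phi(t,u,v)$ at the point
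\begin{equation}\label{eq:point}
t=\eps,\qquad u=-\eps^3bn,\qquad v=-\eps^2(an^2+\mu n).
\end{equation}
By the binomial theorem, for $i<2K$ the coefficient of $t^iu^rv^\nu$ in $\Phi$ is
\begin{equation}\label{eq:phi}
\phi_{i,r,\nu}=\sum_{0\le j\le\min(i,\nu)}
\frac{(\beta/2)^{\nu-j}}{(\nu-j)!}\binom{j+r}r\lambda_{i-j,j+r}.
\end{equation}
Give this monomial the \emph{weight} $i+3r+2\nu$. Only even weights occur, since
$\Phi(-t,-u,v)=\Phi(t,u,v)$.

Take $K=6p+2$ and $\theta=\eps\max(1,b^{1/3})\le1$. For $1\le n\le K$, the point
\eqref{eq:point} satisfies $t\le\theta$, $u\ll\theta^3$ and $v\ll\theta^2$. It lies in a
fixed closed polydisc $|t|\le t_1$, $|u|\le K$, $|v|\le1$, near which $\Phi$ is
holomorphic by Lemma \ref{lem:shift}. Apply Taylor's formula with the terms of total
degree less than $6p$, and then discard the terms of weight at least $6p$. Each step
costs $O(\theta^{6p})$. As the degree of a monomial does not exceed its weight, we obtain
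\begin{equation}\label{eq:taylor}
H(n)=\sum_{0\le d<3p}\ \sum_{i+3r+2\nu=2d}\phi_{i,r,\nu}\,t^iu^rv^\nu+O(\theta^{6p})
\qquad(1\le n\le K).
\end{equation}
At the point \eqref{eq:point}, a monomial of weight $2d$ equals
\[
t^iu^rv^\nu=X^{-d/2}\sum_{\ell+s=\nu}(-1)^s\binom{\ell+s}s a^sb^r\mu^\ell\,(-n)^{r+\ell+2s},
\]
and here $r+\ell+2s\le2d<K$.

Now apply $E$ to \eqref{eq:taylor}. By \eqref{eq:moments}, the power $(-n)^{r+\ell+2s}$
becomes $\sigma^{(r+\ell+2s)}(\alpha)$. The numerical coefficient of the resulting term is
\[
(-1)^s\binom{\ell+s}s\phi_{2d-3r-2\ell-2s,\,r,\,\ell+s}=C_{r,\ell,s}(d;f),
\]
by \eqref{eq:phi} and \eqref{eq:C}. By \eqref{eq:Ebound} and Proposition \ref{prop:key},
the total error is
\[
\ll(\theta^{6p}+\eps^{6p})\,\sigma\ll\frac{1+b^{2p}}{X^{3p/2}}\,\sigma
\ll\frac{X^{-p}+\alpha^{2p}}{X^{p/2}}\,\sigma.
\]
Theorem \ref{thm:main} is proved.\qed

\section{The proof of Theorem \ref{thm:app}}\label{sec:app}

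We use one classical fact. By the formula of Rademacher and Zuckerman \cite{RZ}, the
function $f=p_k$ has an expansion \eqref{eq:f} along the integers, with
$\beta=\pi\sqrt{2k/3}$ and $\gamma_0>0$. Write $X$ for the integer $n$ of Theorem
\ref{thm:app}. Then $\delta=\beta\eps^2/2$, and \eqref{eq:A} says that
\[
A(m,X)=S_f(a,m-\tfrac12;X).
\]
Section \ref{sec:main} evaluates $f$ only at $X$ and at the points $X-Q(n)$. These are
integers here, so its results apply. Below we always have $b=m+O(1)$, whence
$\mathcal E\asymp\eps^2(1+\alpha^2)\ll1$. Note also that
$\sigma^{(j)}(\alpha)\ll_j\sigma$, by \eqref{eq:Ebound} and \eqref{eq:moments}.

Theorem \ref{thm:main} with $p=1$, $b=m$ and $\mu=-1/2$ gives
$A(m,X)/f(X)=\sigma(m\delta)(1+O(\mathcal E))$. This is the first formula, because
$\sigma(m\delta)=\sigma((m-\frac12)\delta)(1+O(\delta))$ and
$\sigma(x)=\frac12(1-\tanh\frac x2)$.

For $J\in\{1,2\}$, take $b=m+(J-1)/2$ and $K=2J+6$. Then $\Delta^JA(m,X)$ is the $J$-th
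central difference of $S_f(a,b+\mu;X)$ in $\mu$ at $\mu=0$. For $1\le n\le K$, by
\eqref{eq:point}, the same central difference of $H(n)$ is
\[
(-\eps^2n)^J\Bigl((\partial_v^J\Phi)\bigl(\eps,\,-2\eps\alpha n/\beta,\,-a\eps^2n^2\bigr)
+O(\eps^4)\Bigr).
\]
Since $\Phi(0,0,v)=e^{\beta v/2}$ and $\Phi(-t,-u,v)=\Phi(t,u,v)$, there are constants
$c_1,\dots,c_4$ with
\[
\partial_v^J\Phi=(\beta/2)^J\bigl(1+c_1t^2+c_2tu+c_3u^2+c_4v\bigr)+O(t^4+u^4+v^2).
\]
Proposition \ref{prop:key}, with \eqref{eq:Ebound} and \eqref{eq:moments}, now gives
\begin{equation}\label{eq:diff}
\frac{\Delta^JA(m,X)}{\delta^Jf(X)}=\sigma^{(J)}
+O\Bigl(\eps^2|\sigma^{(J)}|+\eps^2\alpha|\sigma^{(J+1)}|
+\mathcal E|\sigma^{(J+2)}|+\mathcal E^2\sigma\Bigr),
\end{equation}
where the derivatives are evaluated at $\alpha=b\delta$. It remains to check that the
error is $O(\mathcal E|\sigma^{(J)}|)$. We have
\[
\sigma'=-\tfrac14\sech^2\tfrac\alpha2,\qquad
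\sigma''=\tfrac14\sech^2\tfrac\alpha2\,\tanh\tfrac\alpha2 .
\]
If $J=1$ or $\alpha\ge1$, then $|\sigma^{(J)}|\asymp\sigma$, and the bound is immediate.
If $J=2$ and $\alpha<1$, then $\sigma''\asymp\alpha$ and
$\mathcal E\asymp\eps^2\ll\alpha$, because $b\ge1/2$. Moreover $\sigma^{(4)}\ll\alpha$,
because $\sigma^{(4)}$ is odd. Every error term in \eqref{eq:diff} is therefore
$O(\mathcal E\alpha)$. This proves the second and third formulas.\qed

\begin{thebibliography}{99}

\bibitem{AG}
G.~E. Andrews and F.~G. Garvan, \emph{Dyson's crank of a partition},
Bull. Amer. Math. Soc. (N.S.) \textbf{18} (1988), 167--171.

\bibitem{BD}
K.~Bringmann and J.~Dousse, \emph{On Dyson's crank conjecture and the uniform asymptotic
behavior of certain inverse theta functions},
Trans. Amer. Math. Soc. \textbf{368} (2016), 3141--3155.

\bibitem{BM}
K.~Bringmann and J.~Manschot, \emph{Asymptotic formulas for coefficients of inverse theta
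functions}, Commun. Number Theory Phys. \textbf{7} (2013), 497--513.

\bibitem{DM}
J.~Dousse and M.~H. Mertens, \emph{Asymptotic formulae for partition ranks},
Acta Arith. \textbf{168} (2015), 83--100.

\bibitem{D}
F.~J. Dyson, \emph{Mappings and symmetries of partitions},
J. Combin. Theory Ser. A \textbf{51} (1989), 169--180.

\bibitem{G}
F.~G. Garvan, \emph{Generalizations of Dyson's rank and non-Rogers--Ramanujan partitions},
Manuscripta Math. \textbf{84} (1994), 343--359.

\bibitem{LZ}
Z.-G. Liu and N.~H. Zhou, \emph{Uniform asymptotic formulas for the Fourier coefficients
of the inverse of theta functions}, Ramanujan J., doi:10.1007/s11139-021-00409-8;
arXiv:1903.00835. Statement numbers refer to the arXiv text.

\bibitem{MSZ}
J.~Mao, W.~Shi and B.-X. Zhu, \emph{Proof of two conjectures on the log-concavity of
partition ranks and cranks}, arXiv:2611.06757.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

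\bibitem{RZ}
H.~Rademacher and H.~S. Zuckerman, \emph{On the Fourier coefficients of certain modular
forms of positive dimension}, Ann. of Math. (2) \textbf{39} (1938), 433--462.

\bibitem{Z1}
N.~H. Zhou, \emph{On the distribution of rank and crank statistics for integer partitions},
arXiv:1803.11081.

\bibitem{Z2}
N.~H. Zhou, \emph{Eventual log-concavity of $k$-rank statistics for integer partitions},
arXiv:2110.11174.

\end{thebibliography}

\end{document}
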